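\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{a4wide}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Signs of Random Polynomials and the Entropy of Lipschitz Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bizeul--Klartag lower bound for the metric entropy of $1$-Lipschitz functions in $L^2(\mu)$, where $\mu$ is an isotropic log-concave measure on $\RR^d$. We take the sign of a Gaussian homogeneous polynomial and convolve it with a Gaussian density. The result is a Lipschitz function that remains correlated with the polynomial, and this is incompatible with the existence of a small net. Log-concavity enters only through two classical facts about one-dimensional marginals. Neither the Langevin semigroup nor the central limit theorem for convex bodies is needed, and the bound is obtained on a larger range of scales. We also give short derivations of the accompanying minimax results.
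\end{abstract}

\section{Introduction}

This paper concerns the following counting problem. Given a probability measure $\mu$ on $\RR^d$, how many $1$-Lipschitz functions can be told apart in $L^2(\mu)$ at precision $\varepsilon$? We use the notation of Bizeul and Klartag \cite{BK}:
\begin{itemize}
\item $B_{Lip}^\mu$ is the set of $1$-Lipschitz functions $f:\RR^d\to\RR$ with $\int f^2\,d\mu\leq 1$.
\item $H_L^\mu(\varepsilon)$ is the logarithm of the largest size of a subset of $B_{Lip}^\mu$ whose pairwise distances in $L^2(\mu)$ are at least $\varepsilon$. It is non-increasing in $\varepsilon$.
\end{itemize}
The motivation comes from regression. One observes
\begin{equation}\label{eq_model}
Y_i=f(X_i)+\xi_i, \qquad i=1,\ldots,n,
\end{equation}
where $f$ is $1$-Lipschitz, $X_i\sim\mu$, $\xi_i\sim N(0,\sigma^2)$, and all the $X_i$ and $\xi_i$ are independent. Lower bounds on $H_L^\mu$ yield lower bounds on the minimax risk
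\[
\cR^*_{n,d}=\inf_{\tilde f}\sup_f\, \EE\|f-\tilde f\|_{L^2(\mu)}^2,
\]
where $\tilde f$ ranges over all estimators and $f$ over all $1$-Lipschitz functions.

\subsection{The Gaussian case}

The standard Gaussian measure $\gamma$ shows what to expect. Truncating the Hermite expansion at degree $m=\lceil 9/\varepsilon^2\rceil$ moves a $1$-Lipschitz function by at most $\varepsilon/3$ in $L^2(\gamma)$. As observed in \cite{BK}, a volume comparison in the space $\cP_{d,m}$ of polynomials of degree at most $m$ then gives
\[
H_L^\gamma(\varepsilon)\leq \binom{d+m}{m}\log\frac{7}{\varepsilon} \qquad\qquad (0<\varepsilon<1).
\]
The harder direction is to show that there are about as many Lipschitz functions at scale $\varepsilon$ as there are polynomials of degree $c/\varepsilon^2$.

\subsection{The log-concave case}

Recall that $\mu$ is log-concave if its density is $e^{-V}$ with $V:\RR^d\to\RR\cup\{\infty\}$ convex, and isotropic if it is centered with identity covariance. Our main purpose is to give a simple proof of the following theorem.

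\begin{theorem}\label{thm_entropy}
Let $\mu$ be an isotropic log-concave probability measure on $\RR^d$, and let $0<\eta<1/4$. There is $c\in(0,1)$, depending only on $\eta$, such that for all $d^{-\eta}\leq\varepsilon<1$,
\begin{equation}\label{eq_main}
H_L^\mu(\varepsilon)\geq \frac{1}{64}\binom{d}{\lfloor c/\varepsilon\rfloor^2}.
\end{equation}
If $\mu$ is also a product measure, then \eqref{eq_main} holds with $c=10^{-3}$ for all $d^{-1/2}\leq \varepsilon<1$.
\end{theorem}

This contains the entropy theorem of Bizeul and Klartag \cite[Theorem 1.5]{BK}, which gives \eqref{eq_main}, up to constants, for one unspecified universal exponent $\eta<1/4$, and for $\varepsilon>d^{-1/4}$ in the product case. As in their paper, Fano's inequality turns it into a statistical statement.

\begin{corollary}\label{cor_fano}
Let $\mu$ be isotropic and log-concave. Fix $0<\eta<1/4$, or $0<\eta<1/2$ if $\mu$ is a product measure. There is $c>0$, depending only on $\eta$, such that if $\kappa>0$, $\sigma^2\geq n^{-\kappa}$ and $2\leq d\leq n\leq \exp\bigl(\frac{c\,d^{2\eta}\log d}{1+\kappa}\bigr)$, then\footnote{The right-hand side is inverted in the statement of \cite[Corollary 1.6]{BK}. The proof given there yields the form written here.}
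\[
\cR^*_{n,d}\geq \frac{c}{1+\kappa}\cdot\frac{\log d}{\log n}.
\]
\end{corollary}

For completeness we also reprove the matching upper bounds, which play no part in the proof of Theorem \ref{thm_entropy}. Let $p_0=1,p_1,\ldots,p_{D-1}$ be an orthonormal basis of $\cP_{d,m}\subseteq L^2(\mu)$, and let $\hat a=\frac1n\sum_i Y_i$. The two estimators studied in \cite{BK} are
\[
\hat f=\hat a+\sum_{k=1}^{D-1}\Bigl(\frac1n\sum_{i=1}^n (Y_i-\hat a)p_k(X_i)\Bigr)p_k,
\qquad
\hat f_{LS}=\mathop{\rm argmin}_{P\in\cP_{d,m}}\sum_{i=1}^n(Y_i-P(X_i))^2 .
\]
Write $\Psi_\mu(m)$ for the supremum, over $1$-Lipschitz functions, of the $L^2(\mu)$-distance to $\cP_{d,m}$.

\begin{theorem}\label{thm_upper}
There are universal constants $C,d_0$ with the following property. Let $\mu$ be isotropic and log-concave, and let $d\geq d_0$, $\sigma^2\leq d$, $1\leq m\leq d$ and $n\geq d^{m+4}$. Then for every $1$-Lipschitz $f$ and for $\tilde f\in\{\hat f,\hat f_{LS}\}$,
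\[
\EE\|f-\tilde f\|_{L^2(\mu)}^2\leq\Psi_\mu^2(m)+\frac{C}{d^3}.
\]
\end{theorem}

This covers all the regimes of \cite[Theorems 1.2 and 1.4]{BK}. Suppose that $\Psi^2_\mu(m)=O(1/m)$, as in the Gaussian case, and take $m=\lfloor\log n/\log d\rfloor-4$. For $n\geq d^5$ and $\sigma^2\leq d$, both estimators then attain the minimax rate $\log d/\log n$ in the range of Corollary \ref{cor_fano}.

\medskip
Let us compare our proof of Theorem \ref{thm_entropy} with the original one. We owe to \cite{BK} the plan of taking a random polynomial of degree about $\varepsilon^{-2}$, making it bounded, and smoothing it. There, the polynomial is multilinear, the truncation error is controlled by a combinatorial fourth-moment estimate, and the smoothing uses the Langevin semigroup of $\mu$ and its gradient bounds. A separated subfamily is then extracted. This treats product measures, and the general case is reduced to it by the pointwise central limit theorem of Eldan and Klartag \cite{EK}. Our argument needs none of these steps. We do not ask the Lipschitz function to be close to the polynomial, only to be correlated with it. So we may replace truncation by the sign, and smooth with an ordinary convolution that does not involve $\mu$. The correlation is then given by an exact formula.

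The individual tools are classical. The random polynomial is that of Kostlan \cite{Kostlan}. The formula for the correlation of a Gaussian variable with the sign of another goes back at least to Bussgang \cite{Bussgang}, and is basic in one-bit compressed sensing \cite{PV}. Bounding a Gaussian supremum through a net is the first step of Dudley's chaining \cite{Dudley}. Passing from a product measure to the cube is a standard device, used for Lipschitz operators by Lanthaler \cite{Lanthaler} and Liu \cite{Liu}. The latter also works with Gaussian combinations of tensor features, made Lipschitz by a distance cutoff. For related entropy estimates on the discrete cube, see Eskenazis, Ivanisvili and Streck \cite{EIS}.

\medskip
Section \ref{sec_background} collects the standard facts we need. Section \ref{sec_entropy} proves Theorem \ref{thm_entropy} and Corollary \ref{cor_fano}, and Section \ref{sec_upper} proves Theorem \ref{thm_upper}. For a random variable or vector $W$ we write $\|W\|_q=(\EE|W|^q)^{1/q}$, where $|\cdot|$ is the Euclidean norm.

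\section{Background on log-concave and Gaussian measures}\label{sec_background}

\subsection{One-dimensional marginals}

If $X$ is isotropic and log-concave and $\theta$ is a unit vector, then $X\cdot\theta$ is a centered log-concave random variable of variance one. Therefore:
\begin{itemize}
\item The density of $X\cdot\theta$ is at most $1$; see \cite[Lemma 5.5]{LV}.
\item By Borell's lemma \cite[Theorem 2.4.6]{BGVV}, for a universal constant $C_0$,
\begin{equation}\label{eq_borell}
\|X\cdot\theta\|_q\leq C_0\,q\qquad\qquad(q\geq1).
\end{equation}
\end{itemize}
The first fact keeps $X$ away from the origin.

\begin{lemma}\label{lem_norm}
If each coordinate of a random vector $X\in\RR^d$ has density at most $1$, then $\PP(|X|\geq\sqrt d/12)\geq 1/2$.
\end{lemma}

\begin{proof}
The expected number of indices $i$ with $|X_i|\leq1/8$ is at most $d/4$. By Markov's inequality, with probability at least $1/2$ there are fewer than $d/2$ of them, and then $|X|^2\geq d/128$.
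\end{proof}

\subsection{Three Gaussian facts}

Let $Z$ be a standard Gaussian vector in $\RR^d$.
\begin{enumerate}
\item[(G1)] If $u:\RR^d\to[-1,1]$ is measurable and $s>0$, then $x\mapsto\EE\, u(x+sZ)$ is $(1/s)$-Lipschitz. Indeed, its derivative in a unit direction $\theta$ is $s^{-1}\EE[(Z\cdot\theta)\,u(x+sZ)]$.
\item[(G2)] If $G,G'$ are jointly Gaussian standard variables with correlation $\rho$, then $\EE[G\sgn G']=\rho\sqrt{2/\pi}$. Indeed, $G-\rho G'$ is centered and independent of $G'$.
\item[(G3)] If $G_1,\ldots,G_N$ are centered Gaussian variables of variance at most $v$, then $\EE\max_iG_i\leq\sqrt{2v\log N}$. Indeed, Jensen's inequality gives $\exp(t\,\EE\max_i G_i)\leq Ne^{t^2v/2}$ for all $t>0$.
\end{enumerate}

\section{Entropy of the Lipschitz class}\label{sec_entropy}

Both parts of Theorem \ref{thm_entropy} follow from one estimate, which involves no convexity assumption.

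\begin{proposition}\label{prop_main}
Let $X$ be a random vector in $\RR^d$ with law $\mu$. Let $m\geq1$ be an integer, $0<r\leq\sqrt d$ and $M>0$. Assume that
\[
\PP(|X|\geq r)\geq\frac12\qquad\text{and}\qquad \|X\cdot\theta\|_m\leq M\quad\text{for all unit vectors }\theta.
\]
Then
\[
H_L^\mu\Bigl(\frac{r}{24\sqrt{md}}\Bigr)\geq\frac1{64}\Bigl(\frac rM\Bigr)^m.
\]
\end{proposition}

The idea is to use a Gaussian field whose covariance is $\cos^m\alpha$, where $\alpha$ is the angle between the two points. A Gaussian perturbation of size $1/\sqrt m$ in each coordinate turns a point of norm $\sqrt d$ by an angle of only about $1/\sqrt m$. So the field stays correlated with its own sign after smoothing at this scale. On the other hand, independent samples from $\mu$ are almost orthogonal, so the field is almost uncorrelated with any bounded function chosen in advance.

\subsection{The sign of a random polynomial}

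\begin{proof}[Proof of Proposition \ref{prop_main}]
Let $\nu$ be $\mu$ conditioned on $\{|x|\geq r\}$, so that $\nu\leq2\mu$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(\nu)$. Write $\bar x=x/|x|$, with $\bar 0=0$. Given independent standard Gaussian variables $g_{i_1\ldots i_m}$, define
\[
F(x)=\sum_{i_1,\ldots,i_m=1}^d g_{i_1\ldots i_m}\,\bar x_{i_1}\cdots\bar x_{i_m},
\qquad\text{so that}\qquad
\EE\, F(x)F(y)=(\bar x\cdot\bar y)^m.
\]
In particular, $F(x)$ is a standard Gaussian variable for every $x\neq0$. With $Z$ independent of $F$, set
\[
f(x)=\EE_Z\,\sgn F(x+sZ),\qquad\text{where}\qquad s=\frac{r}{2\sqrt{md}}\leq \frac12.
\]
By (G1), the random function $f$ always belongs to the class $\cF$ of $(1/s)$-Lipschitz functions from $\RR^d$ to $[-1,1]$. We estimate $\EE\langle F,f\rangle$ in two ways.

\medskip
\emph{From below.} For $x,y\neq0$ the triangle inequality gives $|\bar x-\bar y|\leq2|x-y|/|x|$. Since $t^m\geq1-m(1-t)$ on $[-1,1]$,
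\[
(\bar x\cdot\bar y)^m\geq1-\frac m2|\bar x-\bar y|^2\geq1-\frac{2m|x-y|^2}{|x|^2}.
\]
Apply this with $y=x+sZ$ and $|x|\geq r$. By Fubini's theorem and (G2),
\[
\EE\, F(x)f(x)=\sqrt{\frac2\pi}\;\EE_Z\bigl(\bar x\cdot\overline{x+sZ}\bigr)^m
\geq\sqrt{\frac2\pi}\Bigl(1-\frac{2ms^2d}{r^2}\Bigr)=\frac1{\sqrt{2\pi}}>\frac38.
\]
Integrating with respect to $\nu$, we get $\EE\langle F,f\rangle\geq3/8$.

\medskip
\emph{From above.} For a fixed $h\in\cF$, the variable $\langle F,h\rangle$ is a centered Gaussian of variance
\[
\iint(\bar x\cdot\bar y)^m\,h(x)h(y)\,d\nu(x)\,d\nu(y)
\leq\sup_{|\theta|=1}\int\frac{|x\cdot\theta|^m}{r^m}\,d\nu(x)\leq2\Bigl(\frac Mr\Bigr)^m.
\]
Let $h_1,\ldots,h_N$ be a maximal $(1/8)$-separated subset of $\cF$ in $L^2(\nu)$; it is finite by the Arzel\`a--Ascoli theorem. By maximality, $f$ is within $1/8$ of some $h_i$. Hence
\[
\langle F,f\rangle\leq\max_i\,\langle F,h_i\rangle+\frac18\|F\|_{L^2(\nu)}.
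\]
Take expectations, using (G3) and $\EE\|F\|^2_{L^2(\nu)}=1$. Together with the lower bound, this gives
\[
\frac38\leq2\sqrt{(M/r)^m\log N}+\frac18,
\qquad\text{that is,}\qquad
\log N\geq\frac1{64}\Bigl(\frac rM\Bigr)^m.
\]
Finally, the functions $sh_1,\ldots,sh_N$ belong to $B_{Lip}^\mu$. Since $\nu\leq2\mu$, their pairwise distances in $L^2(\mu)$ are at least $s/(8\sqrt2)\geq s/12=r/(24\sqrt{md})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_entropy}}

It remains to choose the degree $m$. Put $k=\lfloor c/\varepsilon\rfloor^2\leq c^2/\varepsilon^2$. If $k=0$, then \eqref{eq_main} holds because the constants $\pm1$ give $H_L^\mu(\varepsilon)\geq\log2$. So assume that $k\geq1$.

\paragraph{The general case.}
By Lemma \ref{lem_norm} and \eqref{eq_borell}, Proposition \ref{prop_main} applies with $r=\sqrt d/12$ and $M=C_0m$. Thus, for every integer $m\geq1$,
\[
H_L^\mu\Bigl(\frac1{288\sqrt m}\Bigr)\geq\frac1{64}\Bigl(\frac{\sqrt d}{12C_0m}\Bigr)^m.
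\]
Take $m=\ell k$ with $\ell=\lceil2/(1-4\eta)\rceil$, and choose $c$ so that $\ell c^2=\min\{288^{-2},(12C_0)^{-1}\}$. Then $\varepsilon\leq1/(288\sqrt m)$ and $12C_0m\leq\varepsilon^{-2}\leq d^{2\eta}$. Therefore
\[
64\,H_L^\mu(\varepsilon)\geq d^{(1/2-2\eta)\ell k}\geq d^k\geq\binom dk.
\]

\paragraph{The product case.}
Let $\Phi_i$ be the distribution function of the $i$-th coordinate. It is $1$-Lipschitz, as the density is at most $1$. So $T(x)=(\Phi_i(x_i)-1/2)_{i\leq d}$ is a $1$-Lipschitz map, and it pushes $\mu$ forward to the uniform measure on $[-1/2,1/2]^d$. Composition with $T$ preserves $L^2$-distances and the $1$-Lipschitz property, so $H_L^\mu$ is at least the entropy associated with the cube.

For $U$ uniform in this cube and $|\theta|=1$, Khintchine's inequality, applied conditionally on $|U_1|,\ldots,|U_d|$, gives $\|U\cdot\theta\|_m\leq\sqrt m$. Lemma \ref{lem_norm} and Proposition \ref{prop_main} now yield
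\[
H_L^\mu\Bigl(\frac1{288\sqrt m}\Bigr)\geq\frac1{64}\Bigl(\frac{d}{144m}\Bigr)^{m/2}.
\]
Take $m=4k$ and $c=10^{-3}$. Then $\varepsilon\leq1/(288\sqrt m)$, and $\varepsilon\geq d^{-1/2}$ gives $d/k\geq10^6\geq576^2e$. Therefore
\[
64\,H_L^\mu(\varepsilon)\geq\Bigl(\frac d{576k}\Bigr)^{2k}\geq\Bigl(\frac{ed}k\Bigr)^k\geq\binom dk.
\]
This completes the proof of Theorem \ref{thm_entropy}. \qed

\begin{remark}
Theorems 4.1 and 4.4 of \cite{BK} state the bound as a power of $d$. This form follows too: for $\eta<1/4$, or $\eta<1/2$ in the product case, there is $c_1=c_1(\eta)>0$ such that
\begin{equation}\label{eq_power}
H_L^\mu(\varepsilon)\geq c_1d^{\,c_1/\varepsilon^2}\qquad\qquad(d^{-\eta}\leq\varepsilon<1).
\end{equation}
If $\varepsilon\leq c$, then $c^2/(4\varepsilon^2)\leq k\leq d^{2\eta}$, and we use $\binom dk\geq(d/k)^k\geq d^{(1-2\eta)k}$. If $\varepsilon>c$, linear functions suffice. By Hoeffding's inequality and a greedy choice, $\{\pm d^{-1/2}\}^d$ contains at least $e^{d/8}$ vectors at mutual distance at least $1$. Since $\mu$ is isotropic, $H_L^\mu(\varepsilon)\geq d/8\geq d^{c^2/\varepsilon^2}/8$.
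\end{remark}

\subsection{The minimax lower bound}

\begin{proof}[Proof of Corollary \ref{cor_fano}]
For $f\in B_{Lip}^\mu$, the Kullback--Leibler divergence of the law of the data \eqref{eq_model} from its law under the zero function is $n\|f\|^2_{L^2(\mu)}/(2\sigma^2)\leq n^{1+\kappa}/2$. Fano's inequality \cite[Section 15.3]{Wainwright}, applied to a largest $\varepsilon$-separated set, gives
\[
\cR^*_{n,d}\geq\frac{\varepsilon^2}4\Bigl(1-\frac{n^{1+\kappa}/2+\log2}{H_L^\mu(\varepsilon)}\Bigr).
\]
Choose $\varepsilon^2=\frac{c_2\log d}{(1+\kappa)\log n}$, with $c_2=c_2(\eta)\in(0,1)$ small. If $c\leq c_2$, the assumption on $n$ ensures that $d^{-\eta}\leq\varepsilon<1$. By \eqref{eq_power} and $n\geq2$, we have $H_L^\mu(\varepsilon)\geq c_1n^{(1+\kappa)c_1/c_2}\geq3n^{1+\kappa}$ once $c_2$ is small enough. Hence $\cR^*_{n,d}\geq\varepsilon^2/8$, and we take $c=c_2/8$.
\end{proof}

\section{Risk of the polynomial estimators}\label{sec_upper}

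We now prove Theorem \ref{thm_upper}. The letter $C$ denotes universal constants that may change between occurrences. We use two inequalities of Bourgain \cite{Bourgain} and Carbery--Wright \cite[Theorems 7 and 8]{CW}. If $X$ is log-concave and $P\in\cP_{d,m}$ satisfies $\|P(X)\|_2=1$, then for all $t>0$,
\begin{equation}\label{eq_poly}
\|P(X)\|_8\leq C^m,\qquad\qquad\PP(P(X)^2\leq t)\leq C_1m\,t^{1/(2m)},
\end{equation}
where $C_1\geq2$ is universal.

Since $D=\binom{d+m}m$ and $m\leq d$, for every $K\geq1$ we have
\begin{equation}\label{eq_count}
K^mD\leq(2eKd/m)^m\leq e^{2K}d^m\leq e^{2K}n/d^4.
\end{equation}
Let $Q$ be the orthogonal projection of $f$ onto $\cP_{d,m}$. By Pythagoras' theorem and \eqref{eq_count}, it is enough to prove for both estimators that
\begin{equation}\label{eq_goal}
\EE\|\tilde f-Q\|^2_{L^2(\mu)}\leq C^m\,dD/n.
\end{equation}

Both estimators commute with adding a constant to $f$, so assume that $\int f\,d\mu=0$. Let $(X,Y)$ be a generic observation and $p=(p_k(X))_{0\leq k<D}\in\RR^D$. We identify polynomials with their coefficient vectors, so that $Q=\EE[Yp]$. If $X'$ is an independent copy of $X$, then $\|f(X)\|_8\leq\|X-X'\|_8\leq C\sqrt d$ by \eqref{eq_borell}. Using $\sigma^2\leq d$ and \eqref{eq_poly}, we get
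\begin{equation}\label{eq_moments}
\|Y\|_8\leq C\sqrt d,\qquad\|Q(X)\|_8\leq C^m\sqrt d,\qquad\|p\|_8\leq C^m\sqrt D.
\end{equation}
Write $\EE_n$ for the average over the sample. For any vector-valued function $W$ of $(X,Y)$,
\begin{equation}\label{eq_mean}
\|\EE_nW-\EE W\|_4\leq4\|W\|_4/\sqrt n.
\end{equation}
Indeed, when the fourth power of the norm of the centered sum is expanded, at most $3n^2$ terms have non-zero expectation, and each is at most $\|W-\EE W\|_4^4$.

\subsection{The projection estimator}

By the definition of $\hat f$,
\[
\hat f-Q=\bigl(\EE_n[Yp]-\EE[Yp]\bigr)-(\EE_nY)(\EE_np-\EE p).
\]
H\"older's inequality, \eqref{eq_moments} and \eqref{eq_mean} bound the $L^2$-norm of each of the two terms by $C^m\sqrt{dD/n}$. This proves \eqref{eq_goal}.

\subsection{The least-squares estimator}

Let $\Sigma=\EE_n[pp^\top]$, and let $\lambda$ be its smallest eigenvalue. We use the standard decomposition of random-design regression, as in Mourtada \cite{Mourtada}. When $\lambda>0$, the normal equations read
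\[
\hat f_{LS}-Q=\Sigma^{-1}w,\qquad\qquad w=\EE_n\bigl[(Y-Q(X))\,p\bigr].
\]
The vector $w$ is centered, so $\|w\|_4\leq C^m\sqrt{dD/n}$ by \eqref{eq_moments} and \eqref{eq_mean}. Thus \eqref{eq_goal} follows from the Cauchy--Schwarz inequality and the next lemma. Its proof uses the same ingredients as the lower tail estimate for $\lambda$ in \cite[Section 3.2]{BK}. The difference is that we do not need $\Sigma$ to be close to the identity, so no matrix concentration is required.

\begin{lemma}
Under the assumptions of Theorem \ref{thm_upper}, $\EE\lambda^{-4}\leq C^m$.
\end{lemma}

\begin{proof}
Fix a unit vector $\theta\in\RR^D$ and let $V=(p\cdot\theta)^2$, so that $\EE V=1$. We claim that, with $\beta=K^{-m}$ for a large universal constant $K$,
\[
\PP(V\leq t)\leq(2t)^\beta\qquad\qquad(t>0).
\]
This is trivial for $t\geq1/2$. For $t\leq t_0:=(C_1m)^{-4m}$, \eqref{eq_poly} gives $\PP(V\leq t)\leq t^{1/(4m)}\leq t^\beta$. For $t_0\leq t\leq1/2$, the Paley--Zygmund inequality and \eqref{eq_poly} give $\PP(V\leq t)\leq1-C^{-m}\leq t_0^\beta\leq t^\beta$. This proves the claim.

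Integrating, $\EE e^{-uV}\leq\Gamma(1+\beta)(2/u)^\beta\leq(2/u)^\beta$ for all $u>0$. Chernoff's bound with $u=\beta/(4t)$ yields
\[
\PP(\theta^\top\Sigma\theta\leq4t)\leq(8et/\beta)^{\beta n}\leq t^{\beta n/2}
\qquad\text{for}\quad t\leq t_1:=(\beta/8e)^2.
\]
Fix such a $t$, and take a $(t^3/\sqrt D)$-net of the unit sphere of $\RR^D$. Since $D\leq4^d$ and $t\leq 1/6$, it can be chosen with at most $(3\sqrt D/t^3)^D\leq t^{-(d+3)D}$ points. As $\EE\,{\rm tr}\,\Sigma=D$, we have $\|\Sigma\|_{op}\leq Dt^{-5}$ outside an event of probability at most $t^5$. If this bound holds and $\lambda\leq t$, then some $\theta$ in the net satisfies $|\Sigma^{1/2}\theta|\leq2\sqrt t$. Therefore
\[
\PP(\lambda\leq t)\leq t^5+t^{\beta n/2-(d+3)D}\leq2t^5.
\]
The last step holds because $\beta n\geq e^{-2K}d^4D$ by \eqref{eq_count}, and $d\geq d_0$. We conclude that
\[
\EE\lambda^{-4}=\int_0^\infty4t^{-5}\,\PP(\lambda\leq t)\,dt\leq8t_1+t_1^{-4}\leq C^m.\qedhere
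\]
\end{proof}

\end{document}
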